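\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\rk}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Strong orientations with prescribed parities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Let $G$ be a graph, $T$ a set of vertices of $G$, and $k\ge 1$ an integer.
We give a randomized polynomial-time algorithm that decides whether $G$ has
a $k$-arc-strong orientation in which the vertices of odd in-degree are
exactly those of $T$. This problem goes back to Frank, Jord\'an and Szigeti
and to Frank and Kir\'aly, and its complexity was open even for $k=1$. It
follows that one can test in randomized polynomial time whether a planar
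digraph can be made acyclic by reversing an edge-cut.
\end{abstract}

\maketitle

An orientation of a graph $G=(V,E)$ is \emph{$k$-arc-strong} if at least $k$
arcs leave every non-empty proper subset of $V$. It is \emph{$T$-odd} if $T$
is its set of vertices of odd in-degree. (Undirected graphs here are
loopless, have at least two vertices, and may have parallel edges.) Each
condition alone is well understood. A connected graph has a $T$-odd
orientation if and only if $|T|+|E|$ is even, and Nash-Williams~\cite{NW60}
proved that a graph has a $k$-arc-strong orientation if and only if it is
$2k$-edge-connected. The problem of meeting both conditions at once was
raised in~\cite{FJS01,FK02}. If one only asks that every vertex be reachable
from a given root, the answer follows from Nebesk\'y's formula for the
maximum genus~\cite{Neb81}. Frank, Jord\'an and Szigeti~\cite{FJS01} extended
this to rooted $k$-arc-connectivity, and Makai, Pap and
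Szab\'o~\cite{MPS07} gave a polynomial algorithm for problems of this rooted
type. Kir\'aly and Szab\'o~\cite{KS09} showed that the min-max formula of the
rooted case does not carry over to strong connectivity. Frank and
Kir\'aly~\cite{FK02} characterized the graphs that have a $T$-odd
$k$-arc-strong orientation for \emph{every} $T$ with $|T|+|E|$ even; they
include all $(2k+2)$-edge-connected graphs. For a given set $T$, no
polynomial algorithm, randomized or not, seems to have been known, even when
$k=1$.

We give such an algorithm for all $k$. It is randomized, and we do not obtain
a good characterization of the negative instances. Call a vertex \emph{wrong}
in an orientation if it lies in $T$ and has even in-degree, or lies outside
$T$ and has odd in-degree.

\begin{thm}\label{th:main}
There is a randomized polynomial-time algorithm which, given $k\ge 1$, a
$2k$-edge-connected graph $G$ and a set $T$ of vertices, either reports
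failure or returns a $k$-arc-strong orientation of $G$. With probability at
least $\tfrac12$, it returns one with the minimum number of wrong vertices.
In particular, deciding whether a graph has a $T$-odd $k$-arc-strong
orientation is in $\mathsf{RP}$.
\end{thm}

\emph{Pushing} a vertex set $X$ in a digraph means reversing all the arcs
with exactly one end in $X$. Klostermeyer~\cite{Klo99} proved that it is
NP-complete to decide whether a digraph can be made acyclic in this way.

\begin{cor}\label{cor:push}
Deciding whether a planar digraph can be made acyclic by pushing a set of
vertices is in $\mathsf{RP}$.
\end{cor}

One step of our proof resembles the way Esperet, Lemoine and Maffray~\cite{ELM16} bound
feedback vertex sets in planar digraphs. After applying the
Lucchesi--Younger theorem~\cite{LY78}, they arrange non-crossing directed
cycles (that is, directed cuts of the dual) in a rooted forest, make a count
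in the region between each node and its children, and add up these counts. The
last three steps have analogues in Claim~\ref{cl:tree}, for cuts in an arbitrary
graph, with a dimension count in place of Euler's formula. The outcome is a
linear representation of the in-degree vectors of $k$-arc-strong
orientations, which reduces the problem to linear matroid parity.

The subspaces $L_v$ below come from Lov\'asz's representation of Dilworth
truncations by generic hyperplanes~\cite{Lov77}, and the motions we use are
those of Whiteley's $k$-frames~\cite{Whi88}. These alone capture rooted
connectivity. The additional step is the quotient by the space $Z$, which is
a linear counterpart of the bi-truncation of submodular functions
(see~\cite{FT88}). Randomized linear algebra was used earlier by B.~Szegedy
and C.~Szegedy~\cite{SS06} for a related problem on acyclic orientations with
parity constraints.

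\medskip

Let $n=|V|$. For $X\subseteq V$, let $E(X)$ be the set of edges with at least
one end in $X$, and $E[X]$ the set of edges with both ends in $X$. For
$m:V\to\mathbb{N}$ we write $m(X)=\sum_{v\in X}m(v)$. In an orientation with
in-degree vector $m$, the number of arcs leaving $X$ is
\begin{equation}\label{eq:out}
d^+(X)=|E(X)|-m(X).
\end{equation}
We use four classical results.
\begin{itemize}
\item (Hakimi~\cite{Hak65}) If $m(V)=|E|$ and $m(X)\le |E(X)|$ for all
$X\subseteq V$, then $G$ has an orientation with in-degree vector $m$. It can
be found by bipartite matching.
\item (Rado~\cite{Rad42}) Given subspaces $L_v$ ($v\in V$) of a vector space
and $c:V\to \mathbb{N}$, one can choose $c(v)$ vectors in each $L_v$, linearly
independent altogether, if and only if $c(X)\le \dim\sum_{v\in X}L_v$ for all
$X\subseteq V$.
\item (Lov\'asz~\cite{Lov80}, see also~\cite{GS86}) Given a list of pairs of
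vectors over a prime field, one can find in polynomial time a maximum number
$\nu$ of pairs whose $2\nu$ vectors are linearly independent.
\item (Schwartz~\cite{Sch80}, Zippel~\cite{Zip79}) A non-zero polynomial of
degree at most $d$ over $\F_p$ vanishes at a uniformly random point with
probability at most $d/p$.
\end{itemize}

Fix a reference orientation of $G$, and let $\varepsilon(v,e)$ be $1$ if $v$
is the head of $e$, $-1$ if $v$ is its tail, and $0$ otherwise. Let $\F$ be a
field. A \emph{frame} is a family $a=(a_e)_{e\in E}$ of vectors of $\F^k$. It
is \emph{spanning} if, for each vertex $v$, the vectors $a_e$ with
$e\in E(v)$ span $\F^k$. We set
\[
H=\Big\{x\in\F^E : \sum_{e\in E}x(e)\,a_e=0\Big\},\qquad
L_v=\{x\in H : x(e)=0 \text{ for all } e\notin E(v)\}.
\]
If $a$ is spanning, then $\dim H=|E|-k$ and $\dim L_v=|E(v)|-k$.

Let $R(a)$ be the matrix with a row for each $(v,i)\in V\times\{1,\dots,k\}$,
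a column for each $e\in E$, and entries $\varepsilon(v,e)\,a_{e,i}$. For each
$i$, the rows $(v,i)$ sum to zero. Hence the rows at any $n-1$ vertices span
the row space, and $\rk R(a)\le k(n-1)$. For a non-empty $X\subseteq V$, let
$R_X(a)$ be the submatrix formed by the rows at the vertices of $X$ and the
columns in $E[X]$. A \emph{motion} of $X$ is a map $y:X\to\F^k$ such that
$\langle a_e,y(u)-y(v)\rangle=0$ for each edge $e=uv$ of $E[X]$. The motions
of $X$ form the left kernel of $R_X(a)$, so they have dimension
\[
\mu(X)=k|X|-\rk R_X(a).
\]
Constant maps are motions, and thus $\mu(X)\ge k$.

A second frame $b$ is a \emph{partner} of $a$ if
\[
\sum_{e\in E}\varepsilon(v,e)\,a_e\,b_e^{\mathsf T}=0\qquad\text{for all }v\in V.
\]
This says that each of the $k$ vectors $(b_{e,j})_{e\in E}$ lies in the
kernel of $R(a)$. It also says that the $k$ rows of $R(b)$ at $v$ lie in
$L_v$. Let $B_v$ be the span of these $k$ rows, and let
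$Z=\sum_{v\in V}B_v\subseteq H$. The pair $(a,b)$ is \emph{regular} if $a$ is
spanning, $b$ is a partner of $a$, and $\dim Z=k(n-1)$. In this case
$\dim H/Z=|E|-kn$.

A regular pair \emph{certifies} a vector $m:V\to\mathbb{N}$ if $m(V)=|E|$,
$m(v)\ge k$ for all $v$, and one can choose $m(v)-k$ vectors in each $L_v$
whose images together form a basis of $H/Z$. Since determinants are
multilinear, these vectors can then be taken from any prescribed spanning
sets of the spaces $L_v$ modulo $Z$. The proof of Theorem~\ref{th:main} rests
on two lemmas about these notions.

\begin{lem}\label{lem:dim}
If $a$ is spanning, then $\dim\sum_{v\in X}L_v=|E(X)|-\mu(X)$ for every
non-empty $X\subseteq V$.
\end{lem}

\begin{proof}
The space $\bigoplus_{v\in X}L_v$ has dimension $|E(X)|+|E[X]|-k|X|$. Consider
an element $(x_v)_{v\in X}$ of this space with $\sum_{v\in X}x_v=0$. If an
edge $e$ has exactly one end $v$ in $X$, then $x_v(e)=0$, and if $e=uv$ lies
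in $E[X]$, then $x_u(e)=-x_v(e)$. So $x_v(e)=\varepsilon(v,e)\beta(e)$ for a
unique vector $\beta$ supported on $E[X]$. The conditions $x_v\in L_v$ amount
to $R_X(a)\beta=0$, and conversely every such $\beta$ arises. The kernel of
the summation map therefore has dimension $|E[X]|-\rk R_X(a)$, and its image
has dimension $|E(X)|-k|X|+\rk R_X(a)=|E(X)|-\mu(X)$.
\end{proof}

\begin{lem}\label{lem:sound}
If a regular pair certifies $m$, then $G$ has an orientation with in-degree
vector $m$, and every such orientation is $k$-arc-strong.
\end{lem}

\begin{proof}
Let $X$ be a non-empty proper subset of $V$. The rows of $R(b)$ at any $n-1$
vertices span $Z$, which has dimension $k(n-1)$. So the $k|X|$ rows at the
vertices of $X$ are independent. They lie both in $Z$ and in
$\sum_{v\in X}L_v$. The latter space also contains $m(X)-k|X|$ vectors that
are independent modulo $Z$. By Lemma~\ref{lem:dim},
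\[
m(X)\le \dim\sum_{v\in X}L_v\le |E(X)|-k .
\]
The orientation exists by Hakimi's theorem, and $d^+(X)\ge k$
by~\eqref{eq:out}.
\end{proof}

We turn to the main result.

\bigskip

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Every vertex has degree at least $2k$, so $|E|\ge kn\ge 2$. Let $p$ be a prime
with $4|E|^2\le p\le 8|E|^2$. The algorithm first draws a frame $a$ over
$\F_p$ uniformly at random. It then draws a partner $b$ of $a$ uniformly at
random, by picking $k$ independent uniform vectors in the kernel of $R(a)$.

Among the $k$-arc-strong orientations of $G$, fix one, $D$, with the fewest
wrong vertices, and let $m$ be its in-degree vector. We show in three steps
that $(a,b)$ is likely to certify $m$. In the first two we work over the
field $\K$ of rational functions over $\F_p$ in $k|E|$ indeterminates, with
the frame $a^\circ$ whose coordinates are these indeterminates. Any $k$
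vectors of $a^\circ$ are independent, so $a^\circ$ is spanning.

\begin{claim}\label{cl:tree}
For the frame $a^\circ$ we have $\mu(V)=k$, and $\mu(X)\le d^+(X)$ for every
non-empty $X\subsetneq V$, where $d^+$ refers to $D$.
\end{claim}

Call a non-empty set $Y\subseteq V$ \emph{rigid} if $\mu(Y)=k$, that is, if
all its motions are constant. Singletons are rigid. If $Y$ is not rigid, say
that $u,v\in Y$ are equivalent when $y(u)=y(v)$ for every motion $y$ of $Y$.
There are at least two equivalence classes $Y_1,\dots,Y_s$, which we call the
\emph{children} of $Y$. The \emph{region} of $Y$ is the set of edges joining
two distinct children, and $\rho(Y)$ denotes its size.

Let $e=uv$ be in the region of $Y$. Let $\K_0$ be the subfield of $\K$
generated by the coordinates of the vectors $a^\circ_f$ with $f\ne e$.
Consider the space of maps $Y\to\K^k$ that satisfy the motion equations for
the edges of $E[Y]\setminus\{e\}$. It has a basis with coordinates in $\K_0$.
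It contains all the motions of $Y$, so some element $y$ of this basis has
$y(u)\ne y(v)$. The coordinates of $a^\circ_e$ are linearly independent over
$\K_0$, and hence $\langle a^\circ_e,y(u)-y(v)\rangle\ne0$. Thus $y$ is
orthogonal to every column of $R_Y(a^\circ)$ except column $e$, and this
column is not in the span of the others.

It follows that deleting all the columns of the region lowers the rank by
exactly $\rho(Y)$. What remains is block-diagonal, with blocks
$R_{Y_i}(a^\circ)$. This gives the first of the two identities
\[
\mu(Y)=\sum_{i=1}^s\mu(Y_i)-\rho(Y),\qquad
d^+(Y)=\sum_{i=1}^s d^+(Y_i)-\rho(Y).
\]
The second holds because each edge of the region leaves exactly one child
of $Y$ in $D$.

Now start from a non-empty set $X\subseteq V$ and take children repeatedly.
We obtain a family of pairwise non-crossing sets, forming a tree rooted at
$X$ whose leaves are rigid. Adding up the two identities over the internal
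nodes of this tree yields
\[
\mu(X)-d^+(X)=\sum_{Y\text{ leaf}}\big(k-d^+(Y)\big).
\]
Since $D$ is $k$-arc-strong, the right-hand side is at most $0$ unless $V$
itself is a leaf. This proves the claim for $X\ne V$. If $V$ were not rigid,
we would get $\mu(V)\le d^+(V)=0$, which is absurd. So $\mu(V)=k$, and
Claim~\ref{cl:tree} is proved.\hfill$\Box$

\begin{claim}\label{cl:generic}
The frame $a^\circ$ has a partner $b^\circ$ over $\K$ such that
$(a^\circ,b^\circ)$ is regular and certifies $m$.
\end{claim}

We have $m(v)\ge k$ for all $v$, as $D$ is $k$-arc-strong. By
Lemma~\ref{lem:dim}, Claim~\ref{cl:tree} and~\eqref{eq:out}, the space
$\sum_{v\in X}L_v$ has dimension at least $m(X)$ if $X\ne V$, and dimension
$|E|-k$ if $X=V$. Rado's theorem thus shows that, for each vertex $r$, one can
choose vectors $x_{v,1},\dots,x_{v,m(v)}$ in each $L_v$ so that
\begin{quote}
$(*_r)$\quad the family obtained by discarding the last $k$ vectors chosen at
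$r$ is linearly independent.
\end{quote}
Each condition $(*_r)$ holds as soon as some non-zero polynomial in the
coordinates of the chosen vectors (in fixed bases of the $L_v$) does not
vanish. As $\K$ is infinite, a single choice satisfies $(*_r)$ for all $r$.

Fix such a choice, and let $S_v$ be the span of the vectors chosen at $v$.
Applying $(*_r)$ with some $r\ne v$ gives $\dim S_v=m(v)$. Also
$\sum_{v}S_v=H$, since $(*_r)$ provides $|E|-k$ independent vectors. The
kernel $N$ of the summation map $\bigoplus_v S_v\to H$ therefore has dimension
$k$. By $(*_r)$, an element of $N$ whose component at $r$ is zero is itself
zero. So the projection of $N$ to each $S_r$ is injective.

Take a basis of $N$. As in the proof of Lemma~\ref{lem:dim}, its $j$-th
element has components $(\varepsilon(v,e)\beta_j(e))_{e\in E}$, $v\in V$, for
some $\beta_j\in\K^E$. Set $b^\circ_e=(\beta_1(e),\dots,\beta_k(e))$. The rows
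of $R(b^\circ)$ at $v$ are the components at $v$ of the basis of $N$. Hence
$b^\circ$ is a partner of $a^\circ$, and $B_v$ is a $k$-dimensional subspace
of $S_v$. By $(*_r)$ the sum of the $B_v$ with $v\ne r$ is direct, so
$\dim Z=k(n-1)$ and the pair is regular.

Finally, extend a basis of each $B_v$ to a basis of $S_v$ by adding $m(v)-k$
vectors. The added vectors span $H$ modulo $Z$, and there are
$|E|-kn=\dim H/Z$ of them. So they form a basis of $H/Z$, which proves
Claim~\ref{cl:generic}.\hfill$\Box$

\begin{claim}\label{cl:random}
With probability at least $\tfrac12$, the random pair $(a,b)$ is regular and
certifies $m$.
\end{claim}

Fix a vertex $r$. Since $\mu(V)=k$, the matrix $R(a^\circ)$ has rank $k(n-1)$.
So there is a set $E_0$ of $k(n-1)$ edges such that the minor $\Delta(a)$ of
$R(a)$, on the rows at $V\setminus\{r\}$ and the columns in $E_0$, is a
non-zero polynomial in $a$. When $\Delta(a)\ne0$, every choice of
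$c=(b_e)_{e\notin E_0}$ extends to a unique partner $b$ of $a$. By Cramer's
rule, the coordinates of $\Delta(a)\,b$ are polynomials in $(a,c)$ over
$\F_p$, of degree at most $k(n-1)+1\le|E|$.

For each $v$, fix $k$ edges of $E(v)$ and let $\delta_v(a)$ be the determinant
of their vectors. When $\delta_v(a)\ne0$, Cramer's rule gives a basis of $L_v$
whose entries are polynomials in $a$ of degree at most $k$. By
Claim~\ref{cl:generic}, we can select $m(v)-k$ of these basis vectors for each
$v$ so that, at $(a^\circ,b^\circ)$, the selected vectors are independent
modulo $Z$.

Form a matrix whose rows are the selected vectors and the rows of
$\Delta(a)R(b)$ at $V\setminus\{r\}$. It has $|E|-k$ rows, its entries are
polynomials in $(a,c)$ of degree at most $|E|$, and it has full row rank at
$(a^\circ,b^\circ)$. So one of its maximal minors, say $P(a,c)$, is a non-zero
polynomial. The polynomial
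\[
\Phi(a,c)=P(a,c)\,\Delta(a)\prod_{v\in V}\delta_v(a)
\]
is non-zero and has degree at most $|E|^2+2|E|\le 2|E|^2$. Whenever
$\Phi(a,c)\ne0$, the pair $(a,b)$ is regular and certifies $m$. Conditioned on
any value of $a$ with $\Delta(a)\ne 0$, the vector $c$ drawn by the algorithm
is uniform. The Schwartz--Zippel lemma thus shows that $\Phi(a,c)\ne0$ with
probability at least $1-2|E|^2/p\ge\tfrac12$. This proves
Claim~\ref{cl:random}.\hfill$\Box$

\medskip

The rest of the algorithm is deterministic. If $(a,b)$ is not regular, it
reports failure. Otherwise, let $T'=T$ if $k$ is even and $T'=V\setminus T$ if
$k$ is odd. Let $W=(H/Z)\oplus\F_p^{T'}$, and let $z_v$ ($v\in T'$) be the
unit vectors of the second summand. For each vertex $v$, let $\Gamma_v$
consist of a basis of the image of $L_v$ in $H/Z$, together with $z_v$ if
$v\in T'$. Let $\Gamma$ be the disjoint union of the sets $\Gamma_v$. If
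$\Gamma$ does not span $W$, then no vector is certified, and the algorithm
reports failure.

Every basis $I\subseteq\Gamma$ of $W$ contains all the vectors $z_v$. So the
vector $m_I$ defined by
\[
m_I(v)=k+|I\cap\Gamma_v\cap (H/Z)|
\]
is certified. Conversely, every certified vector is of the form $m_I$. By the
choice of $T'$, a vertex $v$ is wrong in an orientation with in-degree vector
$m_I$ if and only if $|I\cap\Gamma_v|$ is odd.

List all the pairs of elements of $\Gamma$ that belong to a common set
$\Gamma_v$. The algorithm finds a maximum number $\nu$ of these pairs with
linearly independent vectors, and extends their union to a basis
$I\subseteq\Gamma$ of $W$. It returns an orientation with in-degree vector
$m_I$. By Lemma~\ref{lem:sound}, this orientation exists and is
$k$-arc-strong. It has at most $\dim W-2\nu$ wrong vertices, since each wrong
vertex accounts for an element of $I$ outside the $\nu$ pairs.

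Assume that $(a,b)$ certifies $m$, which happens with probability at least
$\tfrac12$. Write $m=m_J$, and let $w$ be the number of wrong vertices of $D$.
Pairing up the elements of each $J\cap\Gamma_v$, we find $(\dim W-w)/2$ listed
pairs with independent vectors. Hence $\dim W-2\nu\le w$, and the returned
orientation is optimal. All the steps take polynomial time.

For the decision problem, reject if $G$ is not $2k$-edge-connected, and
otherwise accept if and only if the algorithm returns an orientation without
wrong vertices. Theorem~\ref{th:main} follows.\hfill$\Box$

\bigskip

\noindent\emph{Proof of Corollary~\ref{cor:push}.}
We can treat each connected component separately, repeating the algorithm to
lower the error probability. So let $D$ be a connected plane digraph whose
underlying graph is not a tree, and let $D^*$ be its directed dual with the
loops removed. A reorientation of $D$ is acyclic if and only if the
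corresponding reorientation of $D^*$ is strongly connected. A set of arcs of
$D$ is an edge-cut if and only if the corresponding arcs of $D^*$ meet every
vertex an even number of times. This holds if and only if reversing them
preserves the parity of every in-degree of $D^*$. It remains to apply
Theorem~\ref{th:main} with $k=1$ to the underlying graph of $D^*$, with $T$
the set of vertices of odd in-degree in $D^*$.\hfill$\Box$

\section*{Final remark}

Randomness is used only to draw the pair $(a,b)$. An explicit construction of
a pair certifying all the in-degree vectors of $k$-arc-strong orientations
would make the algorithm deterministic. We know no such construction, even for
$k=1$, and we do not know whether the problem is in co-NP.

Theorem~\ref{th:main} does not extend to graphs in which some edges are
already oriented, unless $\mathsf{NP}=\mathsf{RP}$. To see this, take a
connected plane digraph $D$, and add to $D^*$ an undirected copy of each arc.
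Given an orientation of the copies, let $J$ be the set of arcs of $D$ whose
dual arc is opposite to its copy. The resulting digraph is strongly connected
if and only if $D-J$ is acyclic, and all its in-degrees are even if and only
if $J$ is an edge-cut of $D$. So both conditions can be met if and only if the
vertex set of $D$ can be partitioned into two acyclic sets, and deciding this
is NP-complete for planar digraphs~\cite{BFJKM04}. Neumann-Lara's conjecture
asserts that such a partition exists whenever $D$ has no directed cycle of
length less than $3$. It is therefore a statement on strong orientations with
prescribed parities, but for a class of partially oriented graphs that our
method does not cover.

\end{document}
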